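\documentclass[]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref,cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Lb}{\mathcal{L}}
\newcommand{\Ub}{\mathcal{U}}
\newcommand{\run}{\operatorname{run}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\xinit}{x_{\mathrm{init}}}

\title{A nearly linear algorithm for reverse shortest paths\\ in unit-disk graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The reverse shortest path problem asks for the smallest radius at which two given points, out of $n$ points in the plane, are joined by a path with at most $\lambda$ edges in the unit-disk graph. A given radius can be tested in $O(n\log n)$ time. However, the test is a breadth-first search, which is too sequential for parametric search, and the fastest known algorithm for finding the optimal radius takes $\tilde O(n^{9/8})$ expected time (Chan and Huang, SoCG '25). We give a deterministic algorithm with running time $O(n\log(n)^6)$ using $O(n)$ space, which is optimal up to logarithmic factors. It follows from a general theorem that turns a monotone sequential decision procedure into an optimization algorithm with polylogarithmic overhead. The same theorem computes the discrete Fr\'echet distance with one-sided shortcuts in $O(n\log(n)^5)$ time in any metric space, improving on $\tilde O(n^{8/7})$ in the plane. Our recursion adapts the approach of Borst, Dadush, Huiberts and Kashaev to explorable heap selection.
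\end{abstract}

\section{Introduction}

For many geometric optimization problems it is much easier to compare a given value to the optimum than to find the optimum. In this paper we close this gap, up to logarithmic factors, for the \emph{reverse shortest path problem} in unweighted unit-disk graphs, and for several problems that share its structure.

The input is a set $P$ of $n$ points in the plane, two distinct points $s,t\in P$ and an integer $\lambda\geq 1$. For a radius $r$, the unit-disk graph $G_r$ joins two points of $P$ when their distance is at most $r$. The goal is to find the smallest radius $r^*$ for which $G_{r^*}$ has a path from $s$ to $t$ with at most $\lambda$ edges. Cabello and Jej\v{c}i\v{c}~\cite{CJ15} showed how to do a breadth-first search in $G_r$ in $O(n\log n)$ time and $O(n)$ space, which decides whether $r\geq r^*$.

Since $r^*$ is a distance between two input points, a simple strategy is to do a binary search over all such distances. With a distance selection algorithm~\cite{KS97} this takes $\tilde O(n^{4/3})$ time, where $\tilde O$ hides polylogarithmic factors. Wang and Zhao~\cite{WZ23} improved this to $\tilde O(n^{5/4})$, which to our knowledge is still the best deterministic bound. Using randomization, Kaplan, Katz, Saban and Sharir~\cite{KKSS23} obtained $O(n^{6/5+\varepsilon})$ for every $\varepsilon>0$, and Chan and Huang~\cite{CH25} obtained $\tilde O(n^{9/8})$. Whether nearly linear time is possible has remained open.

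Our main contribution is a deterministic algorithm with running time $O(n\log(n)^6)$ (\Cref{thm:udg}). We derive it from a general result about what we call monotone processes (\Cref{thm:main}), which has two further consequences.
\begin{itemize}
\item The discrete Fr\'echet distance with one-sided shortcuts between two sequences of total length $n$ can be computed deterministically in $O(n\log(n)^5)$ time, in any metric space (\Cref{thm:frechet}). For points in the plane, Avraham, Filtser, Kaplan, Katz and Sharir~\cite{AFKKS15} gave an expected running time of $O(n^{6/5+\varepsilon})$, later improved to $\tilde O(n^{8/7})$~\cite{CH25}.
\item For any symmetric distance function, the reverse shortest path problem can be solved with $O(n\log(n)^5)$ operations on a dynamic nearest neighbor structure (\Cref{thm:nn}). In particular, it takes $\tilde O(n)$ expected time for disks of arbitrary radii.
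\end{itemize}
Our method does not cover the weighted version of the problem, in which $\lambda$ bounds the Euclidean length of the path. There the bound $\tilde O(n^{8/7})$ of~\cite{CH25} remains the best one that we know of.

As in the works above, the model of computation is the real RAM, and we ask for the exact optimum in a time that depends only on $n$. We allow square roots but do not use the floor function on real numbers. If the coordinates are integers with few bits, a numerical binary search already solves the problem.

\paragraph{Motivation}
Unit-disk graphs are a standard model for wireless networks. In that setting, $r^*$ is the smallest transmission range that delivers a message within a given number of hops.

The problem is also a test case for a basic limitation of parametric search~\cite{Meg83}. This technique simulates a decision procedure at the unknown value $r^*$, and resolves each comparison by calling the decision procedure itself. It is efficient when many comparisons can be resolved together, so it needs a parallel algorithm with little work and small depth. No such algorithm is known for exact breadth-first search in these graphs. Our general result shows that a monotonicity property can take the place of parallelism.

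\paragraph{Related work}
The randomized bounds above use the \emph{shrink-and-bifurcate} technique of~\cite{AFKKS15}. It first finds an interval around $r^*$ that contains few candidate values. It then simulates the decision procedure, following both outcomes of each unresolved comparison for a while. Balancing the two phases leaves a polynomial overhead. Reverse shortest paths have been studied in many other proximity graphs~\cite{AKS22,KKSS23}. The exponent $8/7$ also appears in the recent bounds of Katz, Saban and Sharir~\cite{KSS26} for bounded-hop bottleneck paths in antenna graphs and on terrains, which we do not treat here.

Our starting point is the algorithm of Borst, Dadush, Huiberts and Kashaev~\cite{BDHK22} for selecting the $n$th smallest value in a heap that must be explored by walking along its edges. In that problem too, a value is easy to test and the threshold is hard to find. They reduced the running time $n\cdot\exp(O(\sqrt{\log n}))$ of Karp, Saks and Wigderson~\cite{KSW86} to $O(n\log(n)^3)$. We take three things from their algorithm. Each recursive call has its own notion of a good value, which it can test within its own part of the input. A call summarizes what it has learned by one good value and one bad value. Most importantly, the subcalls together are no larger than their parent, so that the losses of the recursion levels add up instead of multiplying.

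They obtain the last property, in expectation, by recursing on a random subtree. This relies on the subtrees being independent, whereas each piece of a breadth-first search starts where the previous one ends. We obtain it, up to a factor $1+O(1/\log n)$, with the halving rule from online learning~\cite{Lit88}. Checking short pieces and redoing the faulty ones is familiar from interactive coding~\cite{Sch92}. Chan~\cite{Cha99} gave an earlier randomized reduction from optimization to decision, for problems that are the minimum of independent subproblems.

\paragraph{Outline}
In \Cref{sec:problem} we define monotone processes and their threshold problem. In \Cref{sec:algorithm} we give an algorithm for this problem and analyze it. \Cref{sec:applications} contains the applications. In \Cref{sec:lower} we discuss lower bounds.

\section{The threshold problem for monotone processes}
\label{sec:problem}

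A \emph{parameter} is an element of $\mathbb{R}\cup\{-\infty\}$. A \emph{process} consists of a set of states, an initial state $\xinit$, an integer \emph{size} $\sigma(x)$ for every state $x$, and a map $f_r$ from states to states for every parameter $r$. Going from $x$ to $f_r(x)$ is called a \emph{step}. Its \emph{cost} is $\sigma(f_r(x))-\sigma(x)$, which we require to be at least $1$. The process is \emph{monotone} if, for every state $x$, every $i\geq 1$ and all parameters $r\leq r'$,
\begin{equation}\label{eq:monotone}
\sigma(f_r^i(x))\leq\sigma(f_{r'}^i(x)),\qquad\text{with equality only if } f_r^i(x)=f_{r'}^i(x).
\end{equation}
The example to keep in mind is breadth-first search. The set of points that is reached in $i$ steps grows with the radius, so it is determined by its cardinality.

The algorithm accesses the process through a machine. The machine holds a \emph{current state}, initially $\xinit$, and a stack with the steps that led to it, together with their parameters and costs. It supports three operations, in which $b\geq0$ is an integer that we call the \emph{budget}. Their running times are stated in terms of a number $\tau\geq1$ and may be amortized.
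\begin{itemize}
\item \textsc{Step}$(r,b)$ performs the step with parameter $r$ if its cost $a$ is at most $b$. Otherwise it \emph{fails} and changes nothing. It takes $O(\tau\min(a,b+1))$ time.
\item \textsc{Undo} reverts the last step on the stack. It takes $O(\tau a)$ time if that step has cost $a$.
\item \textsc{Values}$(b)$ returns a list of $O(b+1)$ real numbers with the following property. If $r\leq r'$ and no number of the list lies in $(r,r']$, then \textsc{Step}$(r,b)$ and \textsc{Step}$(r',b)$ either both fail or lead to the same state. It takes $O(\tau(b+1)\log(b+2)^2)$ time.
\end{itemize}

We will use the following notation.
\begin{itemize}
\item We write $\run(x,b,r)$ for the sequence $x,f_r(x),\dots,f_r^j(x)$, where $j$ is the largest integer with $\sigma(f_r^j(x))-\sigma(x)\leq b$. Note that $j\leq b$.
\item An interval $[\Lb,\Ub)$ of parameters is \emph{stable for $(x,b)$} if $\run(x,b,r)$ is the same for all $r\in[\Lb,\Ub)$.
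\item A \emph{test} $G$ labels every real number as \emph{$G$-good} or \emph{$G$-bad}, such that all good numbers are smaller than all bad numbers. For every test, $-\infty$ is good and $\infty$ is bad by convention.
\item Logarithms have base $2$.
\end{itemize}

In the \emph{threshold problem} we are given a machine for a monotone process, an integer $N\geq4$, and a \emph{decision procedure} that tells for any real $r$ whether $r\geq r^*$. Here $r^*$ is an unknown real number. We are promised that the answer for $r$ is determined by $\run(\xinit,N,r)$. The goal is to find $r^*$.

\section{A new algorithm}
\label{sec:algorithm}

\begin{theorem}\label{thm:main}
The threshold problem can be solved deterministically in $O(\tau N\log(N)^5)$ time, plus $O(\log(N)^2)$ calls to the decision procedure. The algorithm uses $O(N)$ space in addition to that of the machine and the decision procedure.
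\end{theorem}

We start with an informal description. Given a test, we want to find a stable interval with a good left end and a bad right end. It is natural to cut the run into $k$ pieces and to handle them one after the other by recursion. But if the recursive calls use the original test, then even the tiniest piece pays for an execution of the whole process. Each call must therefore give its subcalls a cheaper test.

Monotonicity provides such tests. We will see that a run with budget $b$ is determined by an integer $\varphi(r)$ of order $b^2$, which is nondecreasing in $r$ and can be computed in $O(\tau b)$ time. For any guess $c$, we can thus declare $r$ to be good when $\varphi(r)\leq c$. Finding the right guess by binary search, with a complete recursive solution for each guess, would lose a logarithmic factor on every level of the recursion. This leads to a bound of the kind found in~\cite{KSW86}.

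Instead, we check the guess after every piece. The piece yields a good and a bad value for the guessed test, and we submit only these two values to the original test. If it agrees on both, then the piece is correct, whether or not the guess was. If it disagrees, then we discard this one piece and halve the range of possible guesses. So only $O(\log N)$ pieces are ever discarded by a call. With $k\approx\log(N)^2$ pieces, the loss per level is a factor $1+O(1/\log N)$, which stays bounded over all levels.

From now on we fix
\[\ell:=\lceil\log N\rceil\geq2,\qquad k:=\ell^2,\qquad z:=k+3\ell .\]

\subsection{Subroutines}

We use four subroutines.

\paragraph{The procedures Run and Back}
The procedure \textsc{Run}$(r,b)$ calls \textsc{Step} with parameter $r$ and the remaining part of the budget $b$, until a step fails. Started in state $x$, it traverses $\run(x,b,r)$ in $O(\tau(b+1))$ time. The procedure \textsc{Back}$(x)$ takes a state $x$ on the stack and calls \textsc{Undo} until $x$ is the current state. Its running time is $O(\tau)$ per unit of cost undone.

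\paragraph{The procedure Potential}
For a state $x$ and a budget $b$, define
\[\varphi_{x,b}(r):=\sum_{i=1}^{b}\min\big\{\sigma(f_r^i(x))-\sigma(x),\;b+1\big\}.\]
This is an integer between $0$ and $b(b+1)$.

\begin{lemma}\label{lem:potential}
The function $\varphi_{x,b}$ is nondecreasing. If $\varphi_{x,b}(r)=\varphi_{x,b}(r')$, then $\run(x,b,r)=\run(x,b,r')$.
\end{lemma}
\begin{proof}
By \eqref{eq:monotone}, every term of the sum is nondecreasing in $r$. So if the sums for $r\leq r'$ are equal, then they are equal term by term. The $i$th term is at most $b$ exactly when the run has at least $i$ steps. Hence the two runs have the same length, and their corresponding states have the same size. By the second part of \eqref{eq:monotone}, these states are equal.
\end{proof}

The procedure \textsc{Potential}$(x,b,r)$ returns $\varphi_{x,b}(r)$. It requires that $x$ is on the stack and that the current state has size at most $\sigma(x)+b$. It records the steps above $x$ and calls \textsc{Back}$(x)$. Then it calls \textsc{Run}$(r,b)$, which reveals all terms of the sum that are not equal to $b+1$. Finally it calls \textsc{Back}$(x)$ again and replays the recorded steps. This takes $O(\tau(b+1))$ time and leaves the current state and the stack as they were.

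\paragraph{The procedure Bracket}
The procedure \textsc{Bracket}$(b,H)$ takes a budget $b\leq N$ and a test $H$. It sorts the list \textsc{Values}$(b)$ and finds by binary search its largest $H$-good element $\Lb$ and its smallest $H$-bad element $\Ub$. If these do not exist, it uses $-\infty$ and $\infty$ respectively. It returns $(\Lb,\Ub)$. No element of the list lies strictly between $\Lb$ and $\Ub$, so \textsc{Step}$(r,b)$ has the same outcome for all $r\in[\Lb,\Ub)$. The procedure takes $O(\tau(b+1)\ell^2)$ time, plus $O(\ell)$ evaluations of $H$.

\subsection{The main algorithm}

The main algorithm calls \textsc{Extend}$(N,G)$ in the initial state, where $r$ is $G$-good if $r<r^*$. This test is evaluated by the decision procedure. The algorithm outputs the second of the two returned values.

\begin{algorithm}[ht]
\caption{The \textsc{Extend} procedure}
\label{alg:extend}
\begin{algorithmic}[1]
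\State \textbf{Input:} a budget $b\leq N$ and a test $G$.
\State \textbf{Output:} a $G$-good $\Lb$ and a $G$-bad $\Ub$ such that $[\Lb,\Ub)$ is stable for $(x_0,b)$.
\Procedure{Extend}{$b$, $G$}
\State $x_0\gets$ the current state
\State $\Lb\gets-\infty$, \ $\Ub\gets\infty$, \ $\lo\gets0$, \ $\hi\gets b(b+1)$
\While{$\lo<\hi$}
  \State $x\gets$ the current state, \ $c\gets\lfloor(\lo+\hi)/2\rfloor$
  \State $H\gets$ the test for which a real $r$ is good iff \textsc{Potential}$(x_0,b,r)\leq c$
  \State $b_1\gets\min\{\lfloor b/k\rfloor,\;b-\sigma(x)+\sigma(x_0)\}$
  \State $(\Lb_1,\Ub_1)\gets$ \textsc{Extend}$(b_1,H)$ \label{line:recurse}
  \State \textsc{Run}$(\Lb_1,b_1)$
  \State $y\gets$ the current state, \ $b_2\gets b-\sigma(y)+\sigma(x_0)$
  \State $(\Lb_2,\Ub_2)\gets$ \textsc{Bracket}$(b_2,H)$ \Comment{handle the step that did not fit in $b_1$}
  \State $\Lb'\gets\max(\Lb_1,\Lb_2)$, \ $\Ub'\gets\min(\Ub_1,\Ub_2)$
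  \If{$\Lb'$ is $G$-bad} \Comment{the guess was too high}
     \State $\Ub\gets\min(\Ub,\Lb')$, \ $\hi\gets c$, \ \textsc{Back}$(x)$ \label{line:high}
  \ElsIf{$\Ub'$ is $G$-good} \Comment{the guess was too low}
     \State $\Lb\gets\max(\Lb,\Ub')$, \ $\lo\gets c+1$, \ \textsc{Back}$(x)$ \label{line:low}
  \Else \Comment{the piece is correct}
     \State $\Lb\gets\max(\Lb,\Lb')$, \ $\Ub\gets\min(\Ub,\Ub')$ \label{line:accept}
     \State \textsc{Step}$(\Lb,b_2)$; if this fails, leave the loop \label{line:step}
  \EndIf
\EndWhile
\State \textsc{Back}$(x_0)$
\State \Return $(\Lb,\Ub)$
\EndProcedure
\end{algorithmic}
\end{algorithm}

We call an iteration of the loop a \emph{round}. A round is \emph{accepted} if it reaches line~\ref{line:accept}, and \emph{rejected} otherwise. Write $\varphi:=\varphi_{x_0,b}$. We will show that the following invariants hold whenever the loop condition is checked.
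\begin{itemize}
\item[(I1)] $\Lb$ is $G$-good and $\Ub$ is $G$-bad. In particular, $\Lb<\Ub$.
\item[(I2)] $\lo\leq\varphi(r)\leq\hi$ for all $r\in[\Lb,\Ub)$.
\item[(I3)] For all $r\in[\Lb,\Ub)$, the states on the stack from $x_0$ to the current state form a prefix of $\run(x_0,b,r)$.
\end{itemize}

Note that $H$ is a test by \Cref{lem:potential}. It is evaluated only by \textsc{Bracket} and by the subcall on line~\ref{line:recurse}, because that subcall passes its own tests further down. By the choice of $b_1$, at each of these moments the current state has size at most $\sigma(x_0)+b$, and $x_0$ is on the stack. So the requirement of \textsc{Potential} is always met.

\subsection{Proof of correctness}

\begin{theorem}\label{thm:correct}
The procedure \textsc{Extend}$(b,G)$ terminates, restores the current state $x_0$, and returns a $G$-good $\Lb$ and a $G$-bad $\Ub$ such that $[\Lb,\Ub)$ is stable for $(x_0,b)$. The main algorithm outputs $r^*$.
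\end{theorem}
\begin{proof}
We use induction on $b$. For $b=0$ the loop is skipped and every interval is stable. Let $b\geq1$. The invariants hold initially, so consider a round that starts with them. By (I3) we have $b_1\geq0$, and clearly $b_1<b$. By the induction hypothesis and the properties of \textsc{Bracket}, the value $\Lb'$ is $H$-good and $\Ub'$ is $H$-bad. Moreover, for all $r\in[\Lb',\Ub')$, the sequence $\run(x,b_1,r)$ is the one that was traversed from $x$ to $y$, and the outcome of \textsc{Step}$(r,b_2)$ in state $y$ is the same. We consider the three branches.

On line~\ref{line:high}, $\Lb'$ is $G$-bad, so (I1) is preserved. Being bad for one test and good for another, $\Lb'$ is a real number, and thus $\varphi(\Lb')\leq c$. Every $r$ in the new interval is smaller than $\Lb'$ and therefore has $\varphi(r)\leq c$. This gives (I2). The interval has not grown and the current state is again $x$, so (I3) still holds.

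Line~\ref{line:low} is symmetric. Here $\Ub'$ is a $G$-good real number with $\varphi(\Ub')\geq c+1$, and every $r$ in the new interval is at least $\Ub'$.

On line~\ref{line:accept}, $\Lb'$ is $G$-good and $\Ub'$ is $G$-bad. The new interval is the intersection of the old one with $[\Lb',\Ub')$, so (I1) and (I2) are preserved. For every $r$ in it, $\run(x_0,b,r)$ starts with the steps from $x_0$ to $x$. It continues with the steps from $x$ to $y$, since these fit in the budget by the choice of $b_1$. The budget that remains in $y$ is $b_2$. If the step on line~\ref{line:step} succeeds, then it is the next step of all these runs, and (I3) holds. If it fails, then all these runs end in $y$, and the interval is stable.

If the loop ends because $\lo\geq\hi$, then $\varphi$ is constant on $[\Lb,\Ub)$ by (I2). So the interval is stable by \Cref{lem:potential}. The loop does end, because a rejected round decreases $\hi-\lo$, and an accepted round either leaves the loop or increases the size of the current state, which is at most $\sigma(x_0)+b$.

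Finally, the call made by the main algorithm returns $\Lb<r^*\leq\Ub$. Suppose that $r^*<\Ub$. Then $[\Lb,\Ub)$ contains both $r^*$ and a real number $r<r^*$. These have the same run, but the decision procedure gives them different answers. This contradicts the promise, so $\Ub=r^*$.
\end{proof}

\subsection{Running time analysis}

We first bound the number of rounds. This shows that the budgets of the subcalls add up to barely more than the budget of their parent. It then remains to bound the time spent in a single call.

\begin{lemma}\label{lem:rounds}
A call \textsc{Extend}$(b,G)$ has at most $z$ rounds. Hence it evaluates $G$ at most $2z$ times, and the budgets of its direct subcalls add up to at most $(1+3/\ell)\,b$.
\end{lemma}
\begin{proof}
Let $K:=\hi-\lo+1$. Initially $K\leq(b+1)^2\leq2^{2\ell+2}$. A rejected round replaces $K$ by at most $\lceil K/2\rceil$, and the loop ends when $K=1$. So there are at most $2\ell+2\leq3\ell$ rejected rounds.

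Now consider an accepted round in which the step on line~\ref{line:step} succeeds, and let $y'$ be the resulting state. Since $\run(x,b_1,\Lb)$ ends in $y$, we have
\[b_1<\sigma(y')-\sigma(x)\leq b-\sigma(x)+\sigma(x_0).\]
So the minimum that defines $b_1$ equals $\lfloor b/k\rfloor$, and $\sigma(y')-\sigma(x)\geq\lfloor b/k\rfloor+1>b/k$. Rejected rounds do not change the current state, and its size never exceeds $\sigma(x_0)+b$. Therefore there are at most $k-1$ rounds of this kind. At most one further round is accepted, namely the one that leaves the loop.

This gives at most $k+3\ell=z$ rounds. Each round evaluates $G$ at most twice and makes one subcall with budget at most $b/k$. Since $z/k=1+3/\ell$, the lemma follows.
\end{proof}

We charge the time for evaluating a test $H$ to the call that defined $H$. The \emph{own time} of a call consists of these evaluations and the work that it does outside of its subcall and its evaluations of $G$. Subcalls with budget $0$ take constant time, which we include in the own time of their parent.

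\begin{lemma}\label{lem:own}
The own time of a call with budget $b\geq1$ is $O(\tau b\ell^4)$.
\end{lemma}
\begin{proof}
In one round, $H$ is evaluated $O(\ell)$ times by \textsc{Bracket} and, by \Cref{lem:rounds}, at most $2z$ times by the subcall. Each evaluation takes $O(\tau b)$ time. The rest of \textsc{Bracket} takes $O(\tau b\ell^2)$ time, and the calls to \textsc{Run}, \textsc{Step} and \textsc{Back} take $O(\tau b)$ time. As $z=O(\ell^2)$, a round takes $O(\tau b\ell^2)$ time, and there are $O(\ell^2)$ rounds.
\end{proof}

\begin{theorem}\label{thm:time}
The main algorithm takes $O(\tau N\log(N)^5)$ time, plus $O(\log(N)^2)$ calls to the decision procedure.
\end{theorem}
\begin{proof}
A call at recursion depth $d$ has budget at most $N/k^d$. Since $k\geq4$, all calls with a positive budget have depth $d\leq\ell/2$. By \Cref{lem:rounds}, the budgets of all calls at such a depth add up to at most
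\[(1+3/\ell)^d\,N\leq e^{3/2}N .\]
By \Cref{lem:own}, each depth therefore contributes $O(\tau N\ell^4)$ time, for a total of $O(\tau N\ell^5)$. Only the top call uses the decision procedure, and it does so at most $2z$ times.
\end{proof}

\subsection{Space complexity analysis}
\label{sec:space}

The recursion has depth $O(\log N)$. While it waits for a subcall, each call stores $O(1)$ numbers, since a state on the stack is identified by its position and a test by the triple $(x_0,b,c)$. At any moment, at most one call to \textsc{Bracket} and one call to \textsc{Potential} are in progress, and each stores a list of length $O(N)$. So the algorithm uses $O(N)$ space. Together with \Cref{thm:correct,thm:time}, this proves \Cref{thm:main}.

For later use, we note that every call satisfies $\sigma(x_0)+b\leq\sigma(\xinit)+N$, by induction on its depth. Thus the steps on the stack always have total cost at most $N$.

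\section{Applications}
\label{sec:applications}

For each application we describe a process, verify \eqref{eq:monotone} and implement the machine. We begin with the simplest one.

\subsection{Discrete Fr\'echet distance with one-sided shortcuts}

Let $u_1,\dots,u_m$ and $v_1,\dots,v_n$ be points in a metric space whose distance $d$ can be evaluated in constant time. A \emph{traversal} is a sequence of index pairs from $(1,1)$ to $(m,n)$, in which $(i,j)$ is followed either by $(i,j+1)$ or by $(i',j)$ for some $i'>i$. The discrete Fr\'echet distance with one-sided shortcuts~\cite{AFKKS15} is the minimum, over all traversals, of the largest distance $d(u_i,v_j)$ of a pair in the traversal.

\begin{theorem}\label{thm:frechet}
The discrete Fr\'echet distance with one-sided shortcuts can be computed deterministically in $O((m+n)\log(m+n)^5)$ time, using $O(\log(m+n))$ words of working space.
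\end{theorem}
\begin{proof}
The case $n=1$ is trivial, so let $n\geq2$. For $i\leq m$ and $j<n$, put $M(i,j):=\max\{d(u_i,v_j),d(u_i,v_{j+1})\}$, and define
\[r^*:=\min_{1\leq i_1\leq\dots\leq i_{n-1}\leq m}\ \max_{j<n}\ M(i_j,j).\]
A traversal that passes from $j$ to $j+1$ at first index $i_j$ contains the pairs $(1,1)$, $(m,n)$, and $(i_j,j),(i_j,j+1)$ for all $j<n$. These pairs form a traversal by themselves. So the desired distance is $\max\{r^*,d(u_1,v_1),d(u_m,v_n)\}$.

The states of our process are the pairs of positive integers, with $\xinit=(1,1)$ and $\sigma(i,j)=i+2j$. We let
\[f_r(i,j):=\begin{cases}(i,j+1)&\text{if $i\leq m$, $j<n$ and $M(i,j)\leq r$,}\\(i+1,j)&\text{otherwise.}\end{cases}\]
This is the greedy decision procedure of~\cite{AFKKS15}. Started in $(1,1)$, it picks each $i_j$ as small as possible subject to $i_j\geq i_{j-1}$ and $M(i_j,j)\leq r$. It therefore reaches $j=n$ if and only if $r\geq r^*$, and in that case it does so within $m+n$ steps. So we have a linear-time decision procedure, and the promise holds with $N=2(m+n)$.

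To verify \eqref{eq:monotone}, run the process from the same state with parameters $r\leq r'$. After any number of steps, both executions have the same value of $i+j$. We claim that the value of $j$ for $r$ is at most that for $r'$. If it is strictly smaller, then one more step cannot make it larger. If it is equal, then the states are equal, and a step that increases $j$ for $r$ also does so for $r'$. This proves the claim by induction. Since $\sigma=(i+j)+j$, it implies \eqref{eq:monotone}.

The operation \textsc{Values} returns $M(i,j)$ if it is defined, and the empty list otherwise. So $\tau=O(1)$, and \Cref{thm:main} gives the running time. A state occupies two words, so \textsc{Back} and the replay in \textsc{Potential} can be done by assignment, without a stack. The algorithm then needs $O(1)$ words per recursion level.
\end{proof}

If both indices are allowed to advance in the same move, the same proof applies with $M(i,j)=d(u_i,v_j)$ for $j\leq n$.

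\subsection{Proximity graphs}
\label{sec:nn}

Let $P$ be a set of $n$ objects with a symmetric function $w\colon P\times P\to\mathbb{R}$. Let $G_r$ join $p$ and $q$ when $w(p,q)\leq r$. As before, given distinct $s,t\in P$ and $\lambda\geq1$, we want the smallest $r^*$ for which $G_{r^*}$ has a path from $s$ to $t$ with at most $\lambda$ edges. We may assume that $\lambda<n$. A \emph{nearest neighbor structure} maintains a set $Q\subseteq P$ under insertions and deletions. For a query $p\in P$, it returns an element $q\in Q$ that minimizes $w(p,q)$, together with this value.

\begin{theorem}\label{thm:nn}
Given a nearest neighbor structure with amortized time $\tau$ per operation, $r^*$ can be computed in $O(\tau n\log(n)^5)$ time.
\end{theorem}
\begin{proof}
A state is a triple $(h,S,F)$ with $h\geq0$ and $F\subseteq S\subseteq P$. It represents the number of steps taken, the visited set and the last layer of a breadth-first search. The initial state is $(0,\{s\},\{s\})$. For $q\notin S$, let $\delta(q):=\min_{p\in F}w(p,q)$, which is $\infty$ if $F$ is empty. We define
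\[f_r(h,S,F):=(h+1,S\cup F',F'),\qquad\text{where }F':=\{q\notin S:\delta(q)\leq r\},\]
and $\sigma(h,S,F):=h+|S|+|S\setminus F|$. The cost of a step is then $1+|F|+|F'|$.

Let $S_i(r)$ be the visited set after $i$ steps from $(h,S,F)$, with $S_0(r)=S$. It consists of $S$ and of the objects that can be reached from $F$ by a path in $G_r$ that has at most $i$ edges and avoids $S$ after its first vertex. So $S_i(r)$ grows with $r$. For $i\geq1$, the state after $i$ steps is $(h+i,S_i(r),S_i(r)\setminus S_{i-1}(r))$, and its size is $h+i+|S_i(r)|+|S_{i-1}(r)|$. This proves \eqref{eq:monotone}. From the initial state, we have $r\geq r^*$ if and only if $t\in S_\lambda(r)$. The first $\lambda$ steps cost at most $3n$, so the promise holds with $N=3n$.

The machine keeps $Q=P\setminus S$ in a nearest neighbor structure, and stores the layers on the stack. The operation \textsc{Step}$(r,b)$ fails at once if $|F|\geq b$. Otherwise it goes through the elements $p\in F$. As long as the nearest neighbor $q$ of $p$ has $w(p,q)\leq r$, it moves $q$ from $Q$ to $F'$. As soon as $1+|F|+|F'|>b$, it reinserts $F'$ and fails. The operation \textsc{Undo} reinserts the last layer. Both meet their time bounds. The same search, on a separate copy of the structure, gives a decision procedure with running time $O(\tau n)$.

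It remains to implement \textsc{Values}$(b)$. If $F$ is empty or $|F|\geq b$, then the outcome of a step does not depend on $r$, and we return the empty list. Otherwise we return the $b$ smallest values of $\delta$ on $Q$, counted with multiplicity, or all of them if $|Q|<b$. To see that this list is valid, suppose that none of its values lies in $(r,r']$. If no $q\in Q$ has $\delta(q)\in(r,r']$, then $r$ and $r'$ give the same set $F'$. If some $q$ does, then $\delta(q)$ is not in the list. So the list has $b$ values that are at most $r'$, and hence at most $r$, and both steps fail.

We find these values by a variant of selection from sorted lists~\cite{FJ82}. Start with $A=F$ and $Z=\emptyset$, and repeat the following phase while $a:=|A|$ is positive.
\begin{enumerate}
\item For each $p\in A$ in turn, move its current nearest neighbor from $Q$ to $Z$, and do this $\lceil2b/a\rceil$ times. Let $\theta_p$ be the distance from $p$ to the last object that it moved.
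\item Sort $A$ by $\theta_p$ and let $\theta$ be the value in position $\lceil a/2\rceil$. Keep only the first $\lceil a/2\rceil-1$ elements of $A$.
\end{enumerate}
If $Q$ becomes empty we stop early, and then $Z$ contains all unvisited objects. Otherwise, let $\theta_{\min}$ be the smallest $\theta$ of any phase. In that phase, the first $\lceil a/2\rceil$ elements of $A$ moved at least $b$ distinct objects with $\delta\leq\theta_{\min}$ to $Z$. Every $p\in F$ is eventually removed from $A$, in a phase where $\theta_p\geq\theta\geq\theta_{\min}$. So every object $q$ that is still in $Q$ at the end has $\delta(q)\geq\theta_{\min}$. In both cases, the values we want are the smallest values of $\delta$ on $Z$.

There are at most $1+\log b$ phases, each of which moves at most $3b$ objects. We evaluate $\delta$ on $Z$ by temporarily inserting $F$ into a second nearest neighbor structure, using that $w$ is symmetric. We then sort the values and reinsert $Z$ into $Q$. All of this takes $O(\tau b\log(b+2)^2)$ time. The result now follows from \Cref{thm:main}.
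\end{proof}

For example, let $P$ be a set of disks in general position, and let $w(p,q)$ be the distance between the centers of $p$ and $q$ minus both radii. A query is then an additively weighted nearest neighbor query in the plane. Such queries, insertions and deletions can be supported in polylogarithmic expected amortized time~\cite{KMRSS20}. In general position the answers are unique, so our sequence of operations does not depend on the random choices of the structure. Hence the reverse shortest path problem for disk graphs, which was studied in~\cite{KKSS23}, can be solved in $\tilde O(n)$ expected time.

\subsection{Unit-disk graphs}

\Cref{thm:nn} already gives nearly linear time for unit-disk graphs. We can avoid dynamic data structures by using a grid, as in~\cite{CS16,WZ23}. We only need that a set of $m$ points in the plane can be preprocessed deterministically, in $O(m\log m)$ time and $O(m)$ space, for nearest neighbor queries in $O(\log m)$ time. This is done by point location in the Voronoi diagram~\cite{Kir83}.

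\begin{theorem}\label{thm:udg}
The reverse shortest path problem in unweighted unit-disk graphs can be solved deterministically in $O(n\log(n)^6)$ time and $O(n)$ space.
\end{theorem}
\begin{proof}
We use the decision procedure of~\cite{CJ15}, and assume that $\lambda<n$. By the triangle inequality, $\|s-t\|/n<r^*\leq\|s-t\|$. Testing the values $\|s-t\|/2^i$ for $i=1,2,\dots$, we find a number $R$ with $R<r^*\leq2R$ after $O(\log n)$ tests. We discard the points at distance more than $2Rn$ from $s$, since they are not reachable for any radius up to $2R$.

Consider a grid of half-open squares with side length $R/2$ and origin $s$. By a \emph{cell} we mean the set of points of $P$ in one square, if it is nonempty. Any two points of a cell are at distance less than $R$. Two cells are \emph{neighbors} if their squares are at distance at most $2R$, so each cell has $O(1)$ neighbors. The grid coordinates are integers of absolute value $O(n)$. We can therefore compute the cells and their neighbors by binary search and sorting in $O(n\log n)$ time. Within the same time, we preprocess every cell for nearest neighbor queries.

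\emph{The process.} We make three changes to the process of \Cref{sec:nn}, where $w$ is now the Euclidean distance. First, a step with parameter $r$ uses the radius $\hat r:=\min\{\max\{r,R\},2R\}$. Note that $\hat r\geq r^*$ if and only if $r\geq r^*$. Second, we only allow states in which every cell that meets $S\setminus F$ is contained in $S$. Third, writing $\bar S$ for the union of the cells that meet $S$, we define the size as
\[\sigma(h,S,F):=h+|S|+|S\setminus F|+|\bar S|.\]

Let $E:=\bar S\setminus S$. In an allowed state, each point of $E$ shares its cell with a point of $F$. As $\hat r\geq R$, it follows that $E\subseteq F'$. Hence the next visited set $S':=S\cup F'$ contains $\bar S$, so the next state is allowed as well. The cost of the step is
\[1+|F|+|F'|+|\bar{S'}\setminus\bar S|.\]
The new term in the size grows with $S$, and $\hat r$ is nondecreasing in $r$. So \eqref{eq:monotone} holds by the same argument as before. The first $\lambda$ steps cost at most $4n$, so the promise holds with $N=4n$.

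\emph{The machine.} We mark the cells that meet $S$. With each state on the stack we store the lists $F$ and $E$, their lengths, and the cells that were marked by the last step. These take space proportional to the cost of that step. So \textsc{Undo} meets its time bound, and the stack takes $O(n)$ space by \Cref{sec:space}.

If $1+|F|+|E|>b$, then \textsc{Step}$(r,b)$ fails for every $r$, and \textsc{Values}$(b)$ returns the empty list. Otherwise both operations start by querying, for every $p\in F$, each unmarked neighbor of the cell of $p$. For each cell $C$ that is queried, let $\delta(C)$ be the smallest distance found. This takes $O(|F|\log n)$ time. Since $\hat r\leq2R$, an unmarked cell meets $F'$ if and only if it was queried and $\delta(C)\leq\hat r$. We call these cells \emph{new}. Their union is $\bar{S'}\setminus\bar S$.

The operation \textsc{Step}$(r,b)$ fails if the new cells together have more than $b$ points. Otherwise it preprocesses $F$ for nearest neighbor queries and computes $\delta(q)$ for every point $q$ of a new cell. The layer $F'$ consists of $E$ and of those points $q$ with $\delta(q)\leq\hat r$. The other points of the new cells form the next list $E$. Now the cost $a$ is known, and the step is performed if $a\leq b$. The time used is $O(\min(a,b+1)\log n)$.

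The operation \textsc{Values}$(b)$ sorts the queried cells by $\delta(C)$, and takes the longest prefix that has at most $b$ points in total. It returns $\delta(C)$ for all queried cells, and $\delta(q)$ for all points $q$ in this prefix. These are $O(b)$ values, computed in $O(b\log n)$ time. Suppose that none of them lies in $(r,r']$. The interval $(\hat r,\hat r']$ is empty or contained in $(r,r']$, so none of them lies in that interval either. Hence $r$ and $r'$ have the same new cells, and these form a prefix of the sorted order. If they have more than $b$ points, both steps fail. Otherwise the list contains $\delta(q)$ for all of their points, so both steps have the same layer $F'$ and the same outcome.

This gives a machine with $\tau=O(\log n)$, and \Cref{thm:main} completes the proof.
\end{proof}

\section{Lower bounds}
\label{sec:lower}

\Cref{thm:udg} is optimal up to a factor $O(\log(n)^5)$. Indeed, let the points lie on a line, let $s$ and $t$ be the two extreme points, and let $\lambda=n-1$. Then $r^*$ is the largest gap between consecutive points. Computing it is known to take $\Omega(n\log n)$ time in the algebraic computation tree model~\cite{LW86}.

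We finish by showing that \Cref{thm:main} needs the second part of \eqref{eq:monotone}.

\begin{theorem}
There is a process with $\tau=O(1)$ that satisfies the inequality in \eqref{eq:monotone}, but for which every deterministic algorithm for the threshold problem makes at least $N$ calls to the decision procedure in the worst case.
\end{theorem}
\begin{proof}
The states are the binary strings, starting from the empty one, and the size of a string is its length. A step from $x$ appends a $1$ if $r$ is at least the binary fraction $0.x1$, and a $0$ otherwise. The operation \textsc{Values} returns this fraction. The size after $i$ steps does not depend on $r$, so the inequality holds. The first $N$ steps determine whether $r\geq j/2^N$, for every integer $0<j<2^N$. So each of these $2^N-1$ numbers is a valid choice of $r^*$. Only the decision procedure depends on this choice, and each call to it reveals one bit. At least $\lceil\log(2^N-1)\rceil=N$ calls are therefore needed.
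\end{proof}

This is also where our method stops for weighted unit-disk graphs. The distance labels in Dijkstra's algorithm are monotone in the radius, but we do not know a small integer that determines them and can be computed quickly. Whether the weighted problem can be solved in nearly linear time remains open.

\begin{thebibliography}{KMRSS20}

\bibitem[AFKKS15]{AFKKS15}
Rinat Ben Avraham, Omrit Filtser, Haim Kaplan, Matthew J. Katz, and Micha Sharir.
\newblock The discrete and semicontinuous Fr\'echet distance with shortcuts via approximate distance counting and selection.
\newblock {\em ACM Transactions on Algorithms}, 11(4), 2015.

\bibitem[AKS22]{AKS22}
Pankaj K. Agarwal, Matthew J. Katz, and Micha Sharir.
\newblock On reverse shortest paths in geometric proximity graphs.
\newblock In {\em International Symposium on Algorithms and Computation (ISAAC)}, 2022.

\bibitem[BDHK22]{BDHK22}
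Sander Borst, Daniel Dadush, Sophie Huiberts, and Danish Kashaev.
\newblock A nearly optimal randomized algorithm for explorable heap selection.
\newblock arXiv:2210.05982, 2022.

\bibitem[CH25]{CH25}
Timothy M. Chan and Zhengcheng Huang.
\newblock Faster algorithms for reverse shortest path in unit-disk graphs and related geometric optimization problems: Improving the shrink-and-bifurcate technique.
\newblock In {\em Symposium on Computational Geometry (SoCG)}, 2025.

\bibitem[Cha99]{Cha99}
Timothy M. Chan.
\newblock Geometric applications of a randomized optimization technique.
\newblock {\em Discrete \& Computational Geometry}, 22(4), 1999.

\bibitem[CJ15]{CJ15}
Sergio Cabello and Miha Jej\v{c}i\v{c}.
\newblock Shortest paths in intersection graphs of unit disks.
\newblock {\em Computational Geometry}, 48(4), 2015.

\bibitem[CS16]{CS16}
Timothy M. Chan and Dimitrios Skrepetos.
\newblock All-pairs shortest paths in unit-disk graphs in slightly subquadratic time.
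\newblock In {\em International Symposium on Algorithms and Computation (ISAAC)}, 2016.

\bibitem[FJ82]{FJ82}
Greg N. Frederickson and Donald B. Johnson.
\newblock The complexity of selection and ranking in $X+Y$ and matrices with sorted columns.
\newblock {\em Journal of Computer and System Sciences}, 24(2), 1982.

\bibitem[Kir83]{Kir83}
David Kirkpatrick.
\newblock Optimal search in planar subdivisions.
\newblock {\em SIAM Journal on Computing}, 12(1), 1983.

\bibitem[KKSS23]{KKSS23}
Haim Kaplan, Matthew J. Katz, Rachel Saban, and Micha Sharir.
\newblock The unweighted and weighted reverse shortest path problem for disk graphs.
\newblock In {\em European Symposium on Algorithms (ESA)}, 2023.

\bibitem[KMRSS20]{KMRSS20}
Haim Kaplan, Wolfgang Mulzer, Liam Roditty, Paul Seiferth, and Micha Sharir.
\newblock Dynamic planar Voronoi diagrams for general distance functions and their algorithmic applications.
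\newblock {\em Discrete \& Computational Geometry}, 64(3), 2020.

\bibitem[KS97]{KS97}
Matthew J. Katz and Micha Sharir.
\newblock An expander-based approach to geometric optimization.
\newblock {\em SIAM Journal on Computing}, 26(5), 1997.

\bibitem[KSS26]{KSS26}
Matthew J. Katz, Rachel Saban, and Micha Sharir.
\newblock Efficient algorithms for the bottleneck path problem in geometric graphs.
\newblock arXiv:2608.04203, 2026.

\bibitem[KSW86]{KSW86}
Richard M. Karp, Michael E. Saks, and Avi Wigderson.
\newblock On a search problem related to branch-and-bound procedures.
\newblock In {\em Symposium on Foundations of Computer Science (FOCS)}, 1986.

\bibitem[Lit88]{Lit88}
Nick Littlestone.
\newblock Learning quickly when irrelevant attributes abound: A new linear-threshold algorithm.
\newblock {\em Machine Learning}, 2(4), 1988.

\bibitem[LW86]{LW86}
D. T. Lee and Y. F. Wu.
\newblock Geometric complexity of some location problems.
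\newblock {\em Algorithmica}, 1, 1986.

\bibitem[Meg83]{Meg83}
Nimrod Megiddo.
\newblock Applying parallel computation algorithms in the design of serial algorithms.
\newblock {\em Journal of the ACM}, 30(4), 1983.

\bibitem[Sch92]{Sch92}
Leonard J. Schulman.
\newblock Communication on noisy channels: A coding theorem for computation.
\newblock In {\em Symposium on Foundations of Computer Science (FOCS)}, 1992.

\bibitem[WZ23]{WZ23}
Haitao Wang and Yiming Zhao.
\newblock Reverse shortest path problem for unit-disk graphs.
\newblock {\em Journal of Computational Geometry}, 14(1), 2023.

\end{thebibliography}

\end{document}
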